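\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MA}{\operatorname{MA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Hilbert Lemniscate]{A Short Proof of the Hilbert Lemniscate Theorem for Circled Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32U05, 32W20}
\keywords{Extremal function, homogeneous polynomial map, linear projection, Monge-Amp\`ere measure}

\maketitle

\section{\bf Introduction.}

Hilbert's lemniscate theorem states that a compact subset of the plane
with connected complement is approximated from outside, as closely as
we please, by sets $\{|p|\le 1\}$ with $p$ a polynomial. In its
potential-theoretic form it provides polynomials $p_n$ of degree $n$
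such that $\frac1n\log|p_n|$ tends to the Green function of the
complement, while the zeros of $p_n$ are asymptotically distributed
like the equilibrium measure.

For a compact set $K\subset\C^N$, the Green function is replaced by
$$V_K(z):=\sup\Big\{\frac1{\deg p}\log^+|p(z)| :\ p \text{ a polynomial},\ \deg p\ge1,\ \|p\|_K\le1\Big\},$$
where $\|p\|_K=\max_K|p|$. The set $K$ is {\it regular} if $V_K$ is
finite and continuous, {\it polynomially convex} if $K=\{V_K=0\}$, and
{\it circled} if $e^{it}K=K$ for all real $t$. The equilibrium measure
of a regular set is the Monge-Amp\`ere measure $(dd^cV_K)^N$. A
compactness argument approximates a polynomially convex set by a
polyhedron defined by finitely many polynomials. The difficulty is to
use only $N$ of them. Bishop \cite{Bi} achieved this at the price of
discarding some components of the polyhedron. For circled sets in
$\C^2$, Bloom, Levenberg and Lyubarskii \cite{BLL} showed that two
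homogeneous polynomials suffice, with nothing discarded, and they
obtained convergence of the associated measures.

We give a short proof of their theorem. The argument does not depend on
the dimension, so we write it in $\C^N$, $N\ge2$. A {\it homogeneous
map of degree $n$} is a map whose components are homogeneous
polynomials of degree $n$ (possibly zero). We write $|y|$ for the
Euclidean norm, $|y|_\infty:=\max_j|y_j|$, and $\one:=(1,\dots,1)$.

\begin{theorem}\label{main}
Suppose that the compact set $K\subset\C^N$ is regular, circled and
polynomially convex. There are homogeneous maps $F_n:\C^N\to\C^N$ of
degree $n$, $n=1,2,\dots$, with $F_n^{-1}(0)=\{0\}$, such that the
functions
$$\tilde u_n:=\frac1n\log^+|F_n|_\infty,\qquad U_n:=\frac1n\log|F_n-\one|_\infty$$
have the following properties:
\begin{itemize}
\item[(a)] $\tilde u_n\to V_K$ uniformly on $\C^N$;
\item[(b)] $U_n\to V_K$ locally uniformly on $\C^N\setminus\partial K$;
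\item[(c)] $(dd^c\tilde u_n)^N\to(dd^cV_K)^N$ weak-*;
\item[(d)] $(dd^cU_n)^N\to(dd^cV_K)^N$ weak-*.
\end{itemize}
\end{theorem}

For $N=2$ and $F_n=(P_n,Q_n)$, the condition $F_n^{-1}(0)=\{0\}$ says
that $P_n$ and $Q_n$ are nonzero and share no linear factor. Thus we
recover all of \cite[Theorem 1.1]{BLL}. There (d) is stated only for
closures of strictly pseudoconvex domains; we do not need that
hypothesis.

In higher dimensions, Nivoche \cite{N1,N2} approximated circled sets
using proper polynomial maps that are ``almost'' homogeneous, and
Rashkovskii and Zakharyuta \cite{RZ} obtained homogeneous maps for
Reinhardt sets. We know of no earlier proof of (a) for general circled
sets when $N\ge3$.

The proof of (a) in \cite{BLL} atomizes a Riesz measure in the plane.
It rests on a partition lemma of Yulmukhametov \cite{Y} and on several
pages of potential estimates. Here no zeros have to be placed. We begin
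with too many polynomials and pass to $N$ linear combinations of them,
using the following fact.

\begin{theorem}\label{proj}
Let $m\ge N$ and let $f:\C^N\to\C^m$ be a homogeneous map of degree
$n\ge1$. There is a linear map $L:\C^m\to\C^N$ such that
$$|Lf(z)|\le|f(z)|\le\big(16Nn^{N-1}\big)^{(m-N)/2}\,|Lf(z)|,\qquad z\in\C^N.$$
\end{theorem}

\noindent For fixed $m$ the loss is a power of $n$, which disappears on
taking $n$-th roots. In section 2 we deduce (a) and (b) from Theorem
\ref{proj}, and in section 3 we prove Theorem \ref{proj} by a dimension
count and the Schwarz lemma. Removing one function at a time is
Bishop's strategy, and doing so by linear projection is the classical
proof of Noether normalization. What we add is a bound for the loss at
each step.

Section 4 contains the proofs of (c) and (d). In \cite{BLL}, (d) comes
from convergence in $W^{1,2}_{loc}$ and a theorem of B{\l}ocki
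\cite{Bl}; we use the sub-mean value inequality instead. Two ideas in
that section are borrowed. Averaging plurisubharmonic (psh) functions
over the fibres of a map is a standard tool of complex dynamics, see
Dinh and Sibony \cite{DS}. Deducing convergence of Monge-Amp\`ere
measures from the integrals of a single strictly psh function is an
idea of Cegrell \cite{Ce}, discussed in \cite[section 4]{BLL}.

\section{\bf Reduction to a projection problem.}

From now on $K$ is as in Theorem \ref{main}. Put
\begin{equation}\label{rho}
\rho(z):=\sup\Big\{\frac1{\deg H}\log|H(z)| :\ H\text{ homogeneous},\ \deg H\ge1,\ \|H\|_K\le1\Big\},
\end{equation}
so that $\rho(\lambda z)=\rho(z)+\log|\lambda|$. The next lemma is
classical (cf.\ \cite[Theorem 5.1.6]{K}); we include its proof.

\begin{lemma}\label{robin}
We have $V_K=\max[\rho,0]$. The function $\rho$ is finite and
continuous on $\C^N\setminus\{0\}$, and $\{\rho=0\}\subset\partial K$.
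\end{lemma}

\begin{proof}
Clearly $V_K\ge\max[\rho,0]$. Let $p$ have degree $d$ and
$\|p\|_K\le1$. Since $K$ is circled, the homogeneous parts
$\frac1{2\pi}\int_0^{2\pi}p(e^{it}z)e^{-ijt}\,dt$ of $p$ are bounded by
$1$ on $K$. Hence $|p|\le(d+1)e^{d\max[\rho,0]}$. Applying this to
$p^k$ and letting $k\to\infty$ gives $V_K\le\max[\rho,0]$.

Multiples of the coordinate functions show that $\rho\ge\log|z|-C$.
Thus $\rho=V_K$ for large $|z|$, and by homogeneity $\rho$ is finite
and continuous off the origin. Finally $K=\{V_K=0\}=\{\rho\le0\}$, so
if $\rho(z)=0$, then $z\in K$ and $tz\notin K$ for $t>1$.
\end{proof}

\begin{theorem}\label{approx}
There are homogeneous maps $F_n:\C^N\to\C^N$ of degree $n$,
$n=1,2,\dots$, for which the numbers
\begin{equation}\label{eps}
\eps_n:=\sup_{z\ne0}\Big|\frac1n\log|F_n(z)|_\infty-\rho(z)\Big|
\end{equation}
are finite and tend to $0$.
\end{theorem}

\begin{proof}
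By homogeneity the supremum may be taken over the unit sphere $S$. Let
$\delta_n$ be the infimum of \eqref{eps} over all homogeneous maps
$\C^N\to\C^N$ of degree $n$. It is finite, as the map
$(z_1^n,\dots,z_N^n)$ shows, and it suffices to prove that
$\delta_n\to0$.

Fix $\eps>0$. Since $\rho$ is continuous and $S$ is compact, finitely
many polynomials $H_1,\dots,H_k$ give the supremum in \eqref{rho} to
within $\eps$ on $S$. Replacing them by powers, we may assume that they
have a common degree $d$. Then
$$\rho-\eps\le h:=\frac1d\log\max_i|H_i|\le\rho\quad\text{on }S.$$
Write $n=qd+r$ with $0\le r<d$, and let $f_n$ be the homogeneous map of
degree $n$ with the $m=kN$ components $H_i^qz_j^r$. Uniformly on $S$,
$$\frac1n\log|f_n|_\infty=\frac{qd}n\,h+\frac rn\log|z|_\infty\to h.$$
As $m$ does not depend on $n$, Theorem \ref{proj} gives linear maps
$L_n:\C^m\to\C^N$ such that $\frac1n\log|L_nf_n|_\infty\to h$ uniformly
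on $S$ as well. Hence $\limsup\delta_n\le\eps$.
\end{proof}

Any such sequence $\{F_n\}$ satisfies (a) and (b), by the same
reasoning as in \cite[section 2]{BLL}. Indeed, $F_n^{-1}(0)=\{0\}$
because $\eps_n<\infty$, and Lemma \ref{robin} gives
$|\tilde u_n-V_K|\le\eps_n$, which is (a). On a compact set
$E\subset\C^N\setminus\partial K$ the function $\rho$ is bounded away
from $0$. So for large $n$, at each point of $E$ either
$|F_n|_\infty\le1/2$ or $|F_n|_\infty\ge2$. In both cases
$$\tfrac12\max[|F_n|_\infty,1]\le|F_n-\one|_\infty\le2\max[|F_n|_\infty,1].$$
Thus $|U_n-\tilde u_n|\le\frac1n\log2$ on $E$, and (b) follows.

\section{\bf Main projection result.}

We prove Theorem \ref{proj}. If $m=N$, take the identity. Let $m>N$ and
put $D:=Nn^{N-1}$.

\medskip

{\em Step 1: The image of $f$ lies in a cone of degree $D$.} The
homogeneous polynomials of degree $D$ on $\C^m$ form a space of
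dimension at least $\binom{D+N}N$. The linear map $R\mapsto R\circ f$
sends it into the space of homogeneous polynomials of degree $nD$ on
$\C^N$, which has dimension
$$\prod_{k=1}^{N-1}\frac{nD+k}k\ \le\ n^{N-1}\prod_{k=1}^{N-1}\frac{D+k}k\ <\ \prod_{k=1}^{N}\frac{D+k}k=\binom{D+N}N.$$
Hence $R\circ f\equiv0$ for some homogeneous $R\not\equiv0$ of degree
$D$.

\medskip

{\em Step 2: The cone stays away from a direction where $|R|$ is
largest.} After scaling $R$ and making a unitary change of coordinates
in $\C^m$, we may assume that
$$\max_{|y|=1}|R(y)|=R(0,\dots,0,1)=1.$$
For $\zeta\in\C^{m-1}$ with $|\zeta|\le1/\sqrt D$ we have
$|R(\zeta,1)|\le(1+1/D)^{D/2}<2$. On this ball the Schwarz lemma gives
$|R(\zeta,1)-1|\le3\sqrt D\,|\zeta|$. So every zero of $R(\cdot,1)$
satisfies $|\zeta|\ge1/(3\sqrt D)$. By homogeneity, every zero
$y=(y',y_m)$ of $R$ satisfies $|y_m|\le3\sqrt D\,|y'|$, and hence
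$|y|\le4\sqrt D\,|y'|$.

\medskip

{\em Step 3: Projection.} In these coordinates, let $f'$ be $f$ with
its last component deleted. By Steps 1 and 2,
$$|f'(z)|\le|f(z)|\le4\sqrt D\,|f'(z)|,\qquad z\in\C^N.$$
The map $f':\C^N\to\C^{m-1}$ is again homogeneous of degree $n$.
Performing this reduction $m-N$ times proves the theorem. \qed

\section{\bf Convergence of the Monge-Amp\`ere measures.}

Let $d^c=i(\bar\partial-\partial)$ and $\MA(u):=(2\pi)^{-N}(dd^cu)^N$.
Let $\tau$ be the Haar probability measure of the torus
$T=\{|y_1|=\dots=|y_N|=1\}$. We use three standard facts; see
\cite{BT,De,K} for the first two and \cite{Ch} for the third.

\begin{itemize}
\item[(i)] If $u$ is psh on $\C^N$ and locally bounded off a finite
set, then $\MA(u)$ is a positive measure. We have $\MA(u_j)\to\MA(u)$
weak-* whenever continuous psh functions $u_j$ decrease to $u$ or
converge uniformly to $u$.
\item[(ii)] $\MA(\log|y|_\infty)$ is the unit point mass at $0$, and
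$\MA(\log^+|y|_\infty)=\tau$.
\item[(iii)] A homogeneous map $\C^N\to\C^N$ of degree $n$ that
vanishes only at $0$ is a proper branched covering with $n^N$ sheets.
Its fibres, counted with multiplicity, vary continuously, and its
critical values lie in a complex hypersurface.
\end{itemize}

Let $\{F_n\}$ be as in Theorem \ref{approx}, and, as in \cite{BLL}, put
$V_n:=\max[U_n,0]$. The following proposition contains (c).

\begin{proposition}\label{easy}
Both $\MA(\tilde u_n)$ and $\MA(V_n)$ converge weak-* to $\MA(V_K)$.
\end{proposition}

\begin{proof}
The triangle inequality gives $|V_n-\tilde u_n|\le\frac1n\log2$. So
$\tilde u_n$ and $V_n$ both converge uniformly to $V_K$, and (i)
applies.
\end{proof}

For a real continuous function $\phi$ on $\C^N$, define its fibre
average
$$\phi_n(y):=\frac1{n^N}\sum_{F_n(z)=y}\phi(z),$$
counting multiplicities. By (iii), $\phi_n$ is continuous, and it has
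compact support if $\phi$ does. {\it If $\phi$ is psh, so is $\phi_n$.}
Indeed, off the critical values $\phi_n$ is locally an average of
compositions of $\phi$ with holomorphic maps, and a continuous function
that is psh off a complex hypersurface is psh.

For $v$ as in (i) and $\phi$ of compact support,
$$\int\phi\,\MA\big(\tfrac1n\,v\circ F_n\big)=\int\phi_n\,\MA(v).$$
For smooth $v$ this is the change of variables $y=F_n(z)$. The general
case follows from (i) on taking smooth psh functions decreasing to $v$.
Choosing for $v$ the functions $\log|y-\one|_\infty$,
$\log^+|y|_\infty$ and $\log^+|y-\one|_\infty$, we get from (ii)
\begin{equation}\label{three}
\begin{gathered}
\int\phi\,\MA(U_n)=\phi_n(\one),\qquad
\int\phi\,\MA(\tilde u_n)=\int_T\phi_n(t)\,d\tau(t),\\
\int\phi\,\MA(V_n)=\int_T\phi_n(\one+t)\,d\tau(t).
\end{gathered}
\end{equation}
These three measures are therefore probability measures carried by
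$\{|F_n|_\infty\le2\}$, and by \eqref{eps} these sets lie in one fixed
ball. Consequently both \eqref{three} and Proposition \ref{easy} apply
to every continuous $\phi$, whatever its support.

\medskip

\noindent{\bf Example}. Property (d) does not follow from Theorem
\ref{approx} alone. For the unit bidisk, the maps
$F_n(z,w)=(z^n,z^n+w^n)$ have $\eps_n\le\frac1n\log2$. But $\MA(U_n)$
is carried by the line $w=0$, while $\MA(V_K)=\tau$.

\medskip

We therefore adjust the phases of the components of $F_n$. Let
$\psi(z):=|z|^2$, choose a point $b\in T$ at which $\psi_n|_T$ is
largest, and divide the $j$-th component of $F_n$ by $b_j$. This leaves
$|F_n|_\infty$ unchanged, so everything proved above holds for the new
maps. For these maps we have in addition
\begin{equation}\label{phase}
\psi_n(\one)=\max_T\psi_n.
\end{equation}
The next result thus gives (d) and completes the proof of Theorem
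\ref{main}.

\begin{theorem}\label{discrete}
If \eqref{phase} holds for all $n$, then $\MA(U_n)\to\MA(V_K)$ weak-*.
\end{theorem}

\begin{proof}
Write $\mu_n:=\MA(U_n)$ and $\mu:=\MA(V_K)$. If $\phi$ is continuous
and psh, the sub-mean value inequality for $\phi_n$, together with
\eqref{three} and Proposition \ref{easy}, gives
\begin{equation}\label{upper}
\int\phi\,d\mu_n=\phi_n(\one)\le\int_T\phi_n(\one+t)\,d\tau(t)=\int\phi\,\MA(V_n)\to\int\phi\,d\mu.
\end{equation}
For $\psi$, condition \eqref{phase} gives an inequality in the other
direction:
\begin{equation}\label{lower}
\int\psi\,d\mu_n=\psi_n(\one)\ge\int_T\psi_n\,d\tau=\int\psi\,\MA(\tilde u_n)\to\int\psi\,d\mu.
\end{equation}
Given a real $\chi\in C_0^\infty(\C^N)$, choose $A>0$ so large that
$\phi:=\chi+A\psi$ is psh. Subtracting $A$ times \eqref{lower} from
\eqref{upper}, we obtain
$$\limsup_{n\to\infty}\int\chi\,d\mu_n\le\int\chi\,d\mu.$$
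The same holds for $-\chi$. Hence $\int\chi\,d\mu_n\to\int\chi\,d\mu$,
which for positive measures is weak-* convergence.
\end{proof}

We close by noting that the two auxiliary theorems of \cite{BLL} follow
as well.

\medskip

\noindent{\bf Remark 1}. If $K$ is the closure of a strictly
pseudoconvex domain, no adjustment of phases is needed; for $N=2$ this
is \cite[Theorem 4.1]{BLL}. Take for $\psi$ a $C^2$ defining function
that is strictly psh on a neighborhood $\Omega$ of $K$. For large $n$
we have $\{|F_n|_\infty\le3\}\subset\Omega$, so \eqref{upper} holds for
continuous psh functions $\phi$ on $\Omega$. The measures $\mu_n$ and
$\MA(\tilde u_n)$ are carried by $\{|\rho|\le\eps_n\}$, and $\psi=0$ on
$\{\rho=0\}$. Hence $\int\psi\,d\mu_n\to0=\int\psi\,d\mu$, and this
replaces \eqref{lower}.

\medskip

\noindent{\bf Remark 2}. Let $u$ be continuous and subharmonic on $\C$,
and suppose that $u(t)-\log|t|$ has a finite limit at infinity. Then
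$u(w/z)+\log|z|$ extends to a psh function $g$ on $\C^2$, continuous
off the origin. The circled compact set $K=\{g\le0\}$ has
$V_K=\max[g,0]$, by the description of $V_K$ as an envelope of psh
functions \cite[Theorems 5.1.6 and 5.1.7]{K}; so $\rho=g$. Writing
$F_n(1,t)=(p_n(t),q_n(t))$, we see from Theorem \ref{approx} that
$$\frac1n\max[\log|p_n|,\log|q_n|]\to u\quad\text{uniformly on }\C.$$
Composing $F_n$ with a unitary map, we may make both coordinates of
$F_n(0,1)$ nonzero, so that $p_n$ and $q_n$ have degree exactly $n$.
This gives \cite[Theorem 1.2]{BLL}.

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, {\it A new capacity for
plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

\bibitem{Bi} E. Bishop, {\it Mappings of partially analytic spaces},
Amer. J. Math. {\bf 83} (1961), 209--242.

\bibitem{Bl} Z. B{\l}ocki, {\it On the definition of the Monge-Amp\`ere
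operator in $\C^2$}, Math. Ann. {\bf 328} (2004), 415--423.

\bibitem{BLL} T. Bloom, N. Levenberg and Yu. Lyubarskii, {\it A Hilbert
lemniscate theorem in $\C^2$}, Ann. Inst. Fourier {\bf 58} (2008),
2191--2220. Numbering follows the preprint arXiv:math/0607574.

\bibitem{Ce} U. Cegrell, {\it Weak*-convergence of Monge-Amp\`ere
measures}, Math. Z. {\bf 254} (2006), 505--508.

\bibitem{Ch} E. M. Chirka, {\it Complex Analytic Sets}, Kluwer,
Dordrecht, 1989.

\bibitem{De} J.-P. Demailly, {\it Monge-Amp\`ere operators, Lelong
numbers and intersection theory}, in: Complex Analysis and Geometry,
Plenum, New York, 1993, 115--193.

\bibitem{DS} T.-C. Dinh and N. Sibony, {\it Dynamique des applications
d'allure polynomiale}, J. Math. Pures Appl. {\bf 82} (2003), 367--423.

\bibitem{K} M. Klimek, {\it Pluripotential Theory}, Clarendon Press,
Oxford, 1991.

\bibitem{N1} S. Nivoche, {\it Convexit\'e polynomiale, polyh\`edres
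polynomiaux sp\'eciaux et applications}, C. R. Math. Acad. Sci. Paris
{\bf 342} (2006), 825--830.

\bibitem{N2} S. Nivoche, {\it Polynomial convexity, special polynomial
polyhedra and the pluricomplex Green function for a compact set in
$\C^n$}, J. Math. Pures Appl. {\bf 91} (2009), 364--383.

\bibitem{RZ} A. Rashkovskii and V. Zakharyuta, {\it Special polyhedra
for Reinhardt domains}, C. R. Math. Acad. Sci. Paris {\bf 349} (2011),
965--968.

\bibitem{Y} R. S. Yulmukhametov, {\it Approximation of subharmonic
functions}, Anal. Math. {\bf 11} (1985), 257--282.

\end{thebibliography}

\end{document}
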